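\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\F{\mathcal{F}}
\def\eqd{\overset{{\rm d}}{=}}
\def\limn{\lim_{n\to\infty}}
\def\vphin{\boldsymbol{\tilde{\varphi}^n}}
\def\pin{\boldsymbol{\tilde{\pi}^n}}
\def\vphis{\boldsymbol{\varphi_\sigma}}
\def\pis{\boldsymbol{\pi_\sigma}}

\begin{document}

\title[A Short Proof of the Limit Theorem for Posterior Processes]{Parameter Estimation: A Short Proof of the Limit Theorem for Bayesian Posterior Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns a renewal process whose rate depends on a hidden random parameter through a perturbation of order $1/\sqrt n$. Cohen proved that, on the time scale $n$, the posterior distribution process converges to that of a Brownian motion with an unknown drift, with a noise coefficient determined by the Fisher information of the interarrival density. We give a short proof of this theorem. The model is replaced by an exponential family, for which the limit can be read off. One maximal inequality justifies the replacement for all times and all parameter values at once. The proof needs neither an expansion of the log-density nor an estimate of the hazard rate, and it applies to every positive $\mathcal C^1$ density with finite mean and finite Fisher information.
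\end{abstract}

\maketitle

\section{Introduction}

Counting processes with many small jumps are routinely approximated by Brownian motion. When the rate of the jumps has to be learned, this approximation can be misleading. An observer of the counting process sees the individual interarrival times, and the Brownian limit does not retain all the information that they carry.

In this paper we revisit the theorem of Cohen (2015) \cite{Cohen} that measures this effect.\footnote{Numbered references to \cite{Cohen} are to its extended arXiv version.} A decision maker (DM) observes a renewal process with interarrival times distributed as $v/\mu^n_\theta$. Here $v$ has density $f$, mean $1$ and variance $\sigma_v^2$, the parameter $\theta$ is random and hidden, and $\mu^n_\theta\approx\alpha+\theta/\sqrt n$. The centered and scaled counting process converges to a Brownian motion with drift $\theta$ and noise coefficient $\sqrt\alpha\,\sigma_v$. The DM's posterior, however, converges to the posterior of a Brownian motion with drift $\theta$ and noise coefficient $\sqrt\alpha/\sigma_f$, where $\sigma_f^2$ is the Fisher information of $f$ for scale.

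\subsection{Main Results}

Our contribution is a simpler proof of the latter statement, which is the Main Theorem of \cite{Cohen} (Theorem 5.4 there, Theorem \ref{thm:main} below). We obtain both of its conclusions in the original topology, which is uniform in the parameter and locally uniform in time.

The original proof expands $\ln f$ to third order at each interarrival time. It estimates three remainders, identifies the quadratic term through an information identity, and uses a bound on the hazard rate for the unfinished intervals at the two ends of the observation period. These steps rely on three derivatives of $f$ and on two integrable majorants.

We omit all of these steps. The DM's likelihood ratio is a conditional expectation of the likelihood ratio of a fixed number of complete interarrival times. By Doob's inequality, two models that are close on this fixed sample stay close throughout the observation period, unfinished intervals included (Lemma \ref{lem:compare}). We may therefore replace the model by any convenient one that agrees with it to first order. We choose an exponential family with a bounded statistic, whose log-likelihood ratio is a random walk up to a uniformly small error. The only probabilistic tools are the maximal inequalities of Doob and Kolmogorov, the law of large numbers, and Donsker's theorem. As a by-product, the two majorants, the higher derivatives of $f$, and the finite variance of $v$ disappear from the hypotheses.

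After the literature review, Section \ref{sec:prelim} fixes the mode of convergence and states the tools. Sections \ref{sec:aux} and \ref{sec:systems} describe the Brownian model and the renewal model. Section \ref{sec:limit} states the theorem and compares the two noise coefficients, and Section \ref{sec:conclusion} concludes. The complete proof of the theorem is in the Appendix.

\subsection{Literature Review}

We know of no proof of the theorem other than the one in \cite{Cohen}, but the subject belongs to the theory of local asymptotic normality. Hall and Loynes (1977) \cite{HL} gave conditions under which log-likelihood ratios for sequential sampling converge to a Brownian motion with drift. Adusumilli (2021) \cite{Ad21} expanded the log-likelihood ratio uniformly in time under differentiability in quadratic mean; see also \cite[Section 2.1]{Ad23}. That expansion concerns complete observations and a fixed local parameter, so in the present setting it would still leave the unfinished intervals and the uniformity in the parameter to be treated. General criteria in terms of Hellinger processes appear in Jacod and Shiryaev (1987, Ch.~X) \cite{JS} and, for counting processes, in Dzhaparidze (1986) \cite{Dz}. Araman and Caldentey (2021) \cite{AC} derived a diffusion limit for beliefs about two hypotheses when experiments arrive at Poisson times. None of these results is used here.

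The ingredients of our argument are classical. Approximation by an exponential family built from a truncated statistic goes back to Le Cam (1960) \cite{LC}. Lemma \ref{lem:tangent} is the well-known fact that finite Fisher information makes a location family differentiable in quadratic mean; see H\'ajek (1972, Lemma A.3) \cite{Ha}. Ibragimov and Has'minskii (1981) \cite{IH} controlled likelihood ratios uniformly in the parameter through moments of increments of their roots. Le Cam and Yang (1988) \cite{LY} studied local asymptotic normality under partial observation, and Pollard (2011) \cite{Po} gives an account of the role of conditional expectations in this setting. What we add is the combination of these ideas with Doob's inequality in the DM's filtration.

\section{Technical Preliminaries}\label{sec:prelim}

\subsection{Types of Convergence}

Let $S\subset\mathbb R$ be bounded and countable, with $0\in S$. As in \cite{Cohen}, our processes take values in the space of real functions on $S\times[0,\infty)$ that are right-continuous with left limits in time, with the metric
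\[
e_\infty(\nu,\nu'):=\sum_{T=1}^\infty 2^{-T}\Big(1\wedge\sup_{l\in S,\;t\le T}|\nu(l,t)-\nu'(l,t)|\Big).
\]
We write $\limn\boldsymbol{\zeta^n}\eqd\boldsymbol\zeta$ if $E[G(\boldsymbol{\zeta^n})]\to E[G(\boldsymbol\zeta)]$ for all bounded continuous $G$.\footnote{The space is not separable, so expectations are read as outer expectations where necessary. The continuous mapping theorem and Slutsky's lemma remain valid; see van der Vaart and Wellner (1996, Sections 1.3 and 1.10) \cite{VW}.} A term is $o_P(1)$ uniformly over some range if the supremum of its absolute value over that range tends to $0$ in probability.

\subsection{Standard Tools}

If $Y\ge0$ is integrable and $(\F_t)$ is a filtration, then \emph{Doob's inequality} gives
\[
P\Big(\sup_{t\in\mathbb Q_+}E[Y\mid\F_t]>a\Big)\le E[Y]/a,\qquad a>0.
\]
Let $Z_k$ be the partial sums of i.i.d.~variables with mean $0$ and variance $s^2<\infty$. \emph{Kolmogorov's inequality} is $P(\max_{k\le N}|Z_k|>a)\le Ns^2/a^2$. \emph{Donsker's theorem} says that, if $s>0$ and $a_n\to\infty$, the polygonal path through the points $(k/a_n,\,Z_k/(s\sqrt{a_n}))$ converges in distribution in $\mathcal C[0,\infty)$ to a standard Brownian motion; see Billingsley (1999, Section 8) \cite{Bi}.

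\section{An Auxiliary Model - The Brownian Posterior}\label{sec:aux}

Let $\theta$ take values in $S$, with prior probabilities $\pi_l:=P(\theta=l)>0$. Let $(W(t))$ be a standard Brownian motion independent of $\theta$, and let $\sigma>0$. For an observer of $(\theta t+\sigma W(t))$, the likelihood ratio of $\theta=l$ against $\theta=0$ and the posterior probability of $\theta=l$ are, by the formulas of Girsanov and Bayes,
\begin{align}
\vphis(l,t)&=\exp\Big\{\frac l\sigma W(t)+\frac{l\theta-l^2/2}{\sigma^2}\,t\Big\},\label{eq:phisigma}\\
\pis(l,t)&=\frac{\pi_l\vphis(l,t)}{\sum_{k\in S}\pi_k\vphis(k,t)}.\label{eq:pisigma}
\end{align}

\section{Random Parameter Systems}\label{sec:systems}

\subsection{The $n$-th System}

Let $v$ be a positive random variable with $E[v]=1$. The $n$-th system has rates $\mu^n_l>0$, $l\in S$, and an initial age $t^n_v\ge0$, which is the time that has elapsed at $t=0$ since the previous arrival. Its arrivals occur at the times $v^n_1+\dots+v^n_k$, $k\ge1$, and $L^n(t)$ is the number of arrivals in $[0,t]$. As in the construction in \cite[Section 8.2]{Cohen}, the sequence of initial ages is bounded; see Remark \ref{rem:age}.

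\begin{assumption}\label{asu:system}
Given $\theta=l$, the variables $v^n_1,v^n_2,\ldots$ are independent. For $i\ge2$ the variable $v^n_i$ has the law of $v/\mu^n_l$, and $t^n_v+v^n_1$ has the law of $v/\mu^n_l$ conditioned to exceed $t^n_v$.
\end{assumption}

\begin{assumption}\label{asu:rates}
As $n\to\infty$, one has $\mu^n_0\to\alpha\in(0,\infty)$ and
\[
\sup_{l\in S}\big|\sqrt n(\mu^n_l-\mu^n_0)-l\big|\to0.
\]
\end{assumption}

\subsection{The Posterior Distribution Processes}

The DM knows $t^n_v$ and observes $L^n$. Let $\vphin(l,t)$ be the likelihood ratio of $\theta=l$ against $\theta=0$ based on $(L^n(s))_{s\le nt}$. The posterior at time $nt$ is
\begin{align}\label{eq:pin}
\pin(l,t)=\frac{\pi_l\vphin(l,t)}{\sum_{k\in S}\pi_k\vphin(k,t)}.
\end{align}

\section{The Limit of the Posterior Distribution Processes}\label{sec:limit}

\subsection{The Assumption on the Density}

\begin{assumption}\label{asu:density}
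The variable $v$ has a density $f$ that is positive and continuously differentiable on $(0,\infty)$. The score
\[
\psi(x):=1+xf'(x)/f(x)
\]
satisfies $\sigma_f^2:={\rm Var}[\psi(v)]<\infty$.
\end{assumption}

Necessarily $\sigma_f>0$, since a constant score would make $f$ a power of $x$, which is not integrable on $(0,\infty)$. Cohen assumes in addition that $f\in\mathcal C^3$, that ${\rm Var}[v]<\infty$, and that
\begin{align}\label{eq:majorants}
\big|x^3(f'/f)''(x)\big|\qquad\text{and}\qquad xf(x)/P(v>x)
\end{align}
have nondecreasing majorants with suitable moments \cite[Assumptions 4.2, 5.1 and 5.3]{Cohen}.

\subsection{An Example}

Assumption \ref{asu:density} is strictly weaker than these hypotheses. Let $\ln v$ be normal with mean $-1/2$ and variance $1$. Then $E[v]=1$, $\psi(x)=-\ln x-1/2$, and $\sigma_f=1$. The first function in \eqref{eq:majorants} equals $2|\ln x|$, which has no finite nondecreasing majorant on $(0,\infty)$.

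\subsection{The Limit Theorem}

\begin{thm}[Main Theorem]\label{thm:main}
Suppose that Assumptions \ref{asu:system}, \ref{asu:rates}, and \ref{asu:density} hold, and set $\sigma:=\sqrt\alpha/\sigma_f$. Then
\begin{align}
\limn\vphin&\eqd\vphis,\label{eq:mainphi}\\
\limn\pin&\eqd\pis.\label{eq:mainpi}
\end{align}
\end{thm}

The proof is in the Appendix, and its plan is as follows. Multiplying the rate by $e^h$ turns $f(x)$ into $e^hf(e^hx)$. To first order in $h$, this is the same as multiplying $f$ by $e^{hb}$ and normalizing, where $b$ is a truncation of $\psi$. Lemma \ref{lem:compare} shows that first-order agreement is enough for the two likelihood ratio processes to be uniformly close. For the second process the limit is given by Donsker's theorem.

\begin{rem}\label{rem:age}
The statement in \cite{Cohen} lists no condition on the initial ages, but the proof is set up with $t^n_v=t_u/\mu^n_\theta$ for a constant $t_u$, and the journal version has no initial age. We argue conditionally on $\theta$, so both cases are covered.

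Some condition on the ages is necessary. The density $f(x)=\frac25e^{-x}(2+\sin x)$ satisfies all the assumptions of \cite{Cohen}, with majorants proportional to $x^3$ and $x$. Take $S=\{0,1\}$, $\mu^n_l=1+l/\sqrt n$, and $t^n_v=2\pi\lfloor\sqrt n/2\rfloor$, where $\pi=3.14\ldots$. The density of $v^n_1$ is $f$ under $\theta=0$, and it tends to $\frac23e^{-x}(2-\sin x)$ under $\theta=1$. Thus, under $\theta=0$, the variable $\vphin(1,v^n_1/n)$ has a nonconstant limit in law although $v^n_1/n\to0$ in probability. This is incompatible with Eq.~\eqref{eq:mainphi}.
\end{rem}

\subsection{The Two Noise Coefficients}

For completeness we also derive the comparison in \cite[Theorems 5.6 and 5.9]{Cohen}, which plays no part in the proof of Theorem \ref{thm:main}. The inequality is the Cram\'er--Rao bound, and we prove it as Cohen does. For the last assertion, an explicit Pareto family replaces his smoothing construction.

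\begin{prop}
If Assumption \ref{asu:density} holds and $\sigma_v^2:={\rm Var}[v]<\infty$, then $1/\sigma_f\le\sigma_v$, with equality exactly for gamma distributions. The difference $\sigma_v-1/\sigma_f$ is unbounded, even among the densities allowed in \cite{Cohen}.
\end{prop}

\begin{proof}
The function $x^2f(x)$ has the integrable derivative $x(\psi(x)+1)f(x)$, so it has limits at $0$ and $\infty$. Both vanish because $\int_0^\infty xf(x)\,dx<\infty$. Hence $E[v\psi(v)]=-1$. Since $E[\psi(v)]=0$ by Lemma \ref{lem:tangent}, the Cauchy--Schwarz inequality gives $1\le\sigma_v\sigma_f$. Equality means that $\psi(x)=\beta(1-x)$ for some $\beta>0$, that is, $f(x)$ is proportional to $x^{\beta-1}e^{-\beta x}$.

For $k>2$ let $P(v>x)=(1+x/(k-1))^{-k}$. Then $E[v]=1$, $\sigma_v^2=k/(k-2)$, and both functions in \eqref{eq:majorants} are bounded. Moreover, $\psi(v)=1-(k+1)B$, where $B=v/(k-1+v)$ has the Beta$(1,k)$ law, so $\sigma_f^2=k/(k+2)$. Now let $k\downarrow2$.
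\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Summary}
The limit of the posterior depends on the interarrival family only through its first derivative in $L^2$. By proving this first, we could compute the limit in an exponential family, where the quadratic term is a normalizing constant and the unfinished interval contributes a factor close to $1$.

\subsection{Future Directions}
Lemma \ref{lem:compare} does not use the fact that the parameter acts by scaling. It does use that the parameter is one-dimensional. A similarly short bound for a vector parameter would be useful when the shape of the interarrival distribution is unknown as well.

\section{APPENDIX - Proofs}

\subsection{Probability Space}

Under a measure $\PP$, let $u_1,u_2,\ldots$ be i.i.d.~with density $f$. Define
\[
R(t):=\max\Big\{k\ge0:\sum_{i\le k}u_i\le t\Big\},\qquad A(t):=t-\sum_{i\le R(t)}u_i,
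\]
and let $\F_t$ be generated by $(R(s))_{s\le t}$. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(f(x)\,dx)$.

A positive function $p$ with $\|p\|=1$ defines another interarrival density, $p^2f$. Its likelihood ratio against $f$ on $\F_t$ is
\begin{align}\label{eq:Lambda}
\Lambda(p,t):=\prod_{i\le R(t)}p(u_i)^2\cdot\frac{\int_{A(t)}^\infty p(x)^2f(x)\,dx}{\int_{A(t)}^\infty f(x)\,dx}.
\end{align}
Given $\F_t$, the first $R(t)$ interarrival times are known, the next one is conditioned to exceed $A(t)$, and the later ones are independent with density $f$. Therefore, for every $N\in\mathbb N$,
\begin{align}\label{eq:projection}
\Lambda(p,t)=\EE\Big[\prod_{i\le N}p(u_i)^2\,\Big|\,\F_t\Big]\qquad\text{a.s.~on }\{R(t)<N\}.
\end{align}
Multiplying the rate by $e^h$ corresponds to $p=r_h$, where
\[
r_h(x):=\big(e^hf(e^hx)/f(x)\big)^{1/2}.
\]
A dot denotes differentiation with respect to $h$.

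\subsection{The Likelihood Ratio Process}

Set $Z_k:=\sum_{i\le k}\psi(u_i)$. Theorem \ref{thm:main} will follow from the next proposition.

\begin{prop}\label{prop:expansion}
Fix $K\in\mathbb N$. Under Assumption \ref{asu:density}, as $n\to\infty$,
\begin{align}\label{eq:expansion}
\ln\Lambda(r_h,t)=hZ_{R(t)}-\tfrac12h^2\sigma_f^2R(t)+o_P(1),
\end{align}
uniformly over $|h|\le K/\sqrt n$ and over all $t$ with $R(t)<Kn$.
\end{prop}

We need two lemmas. The first compares the likelihood ratio processes of two families of densities.

\begin{lem}\label{lem:compare}
For $|h|\le\delta$, let $p_h$ and $q_h$ be positive functions of norm $1$ that are pointwise continuously differentiable in $h$. Suppose that
\[
\|p_h-q_h\|\le\epsilon|h|,\qquad\|\dot p_h\|\le C,\qquad\|\dot q_h\|\le C.
\]
Then, for every $N\in\mathbb N$ and $\eta>0$,
\[
\PP\Big(\sup_{|h|\le\delta}\;\sup_{t:\,R(t)<N}\big|\sqrt{\Lambda(p_h,t)}-\sqrt{\Lambda(q_h,t)}\big|>\eta\Big)\le\frac{4C\epsilon N\delta^2}{\eta^2}.
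\]
\end{lem}

\begin{proof}
Let $D_h:=\prod_{i\le N}p_h(u_i)-\prod_{i\le N}q_h(u_i)$. By independence,
\[
\EE[D_h^2]=2\big(1-\langle p_h,q_h\rangle^N\big)\le2N\big(1-\langle p_h,q_h\rangle\big)=N\|p_h-q_h\|^2\le N\epsilon^2h^2.
\]
By Fubini's theorem, $2\int_0^h\langle p_z,\dot p_z\rangle\,dz=\|p_h\|^2-\|p_0\|^2=0$, so $\langle p_h,\dot p_h\rangle=0$ for almost every $h$. The same holds for $q_h$. For such $h$, the derivative of each of the two products is a sum of $N$ orthogonal terms of $L^2(\PP)$-norm at most $C$. Hence $\EE[\dot D_h^2]\le4NC^2$. Since $D_0=0$ a.s., the Cauchy--Schwarz inequality shows that $Y:=\sup_{|h|\le\delta}D_h^2$ satisfies
\[
\EE[Y]\le2\int_{-\delta}^{\delta}\EE|D_h\dot D_h|\,dh\le4C\epsilon N\delta^2.
\]
By Eq.~\eqref{eq:projection} and the triangle inequality for the conditional $L^2$-norm, a.s.~on $\{R(t)<N\}$,
\[
\big(\sqrt{\Lambda(p_h,t)}-\sqrt{\Lambda(q_h,t)}\big)^2\le\EE[D_h^2\mid\F_t]\le\EE[Y\mid\F_t].
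\]
By Eq.~\eqref{eq:Lambda}, the left-hand side is right-continuous in $t$. It is continuous in $h$, because $p_h$ and $q_h$ are continuous in $h$ both pointwise and in norm. So only rational $h$ and $t$ need be considered, and Doob's inequality finishes the proof.
\end{proof}

The second lemma identifies the derivative of the family $r_h$.

\begin{lem}\label{lem:tangent}
Under Assumption \ref{asu:density}, one has $\|r_h-1-h\psi/2\|=o(|h|)$ as $h\to0$. Moreover, $E[\psi(v)]=0$, and $\|\dot r_h\|=\sigma_f/2$ for every $h$.
\end{lem}

\begin{proof}
Let $g(y):=(e^yf(e^y))^{1/2}$. The map $w\mapsto w(e^y)g(y)$ is an isometry from $L^2(f(x)\,dx)$ to $L^2(\mathbb R)$. It sends $r_h$ to $g(\cdot+h)$, $\dot r_h$ to $g'(\cdot+h)$, and $\psi/2$ to $g'$. Thus $g'\in L^2(\mathbb R)$ and $\|\dot r_h\|=\|\psi\|/2$. Since translation is continuous in $L^2(\mathbb R)$,
\[
\frac{g(\cdot+h)-g}{h}=\int_0^1g'(\cdot+zh)\,dz\longrightarrow g'\quad\text{in }L^2(\mathbb R),
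\]
which is the first claim. It gives $1=\|r_h\|^2=1+hE[\psi(v)]+o(|h|)$. Hence $E[\psi(v)]=0$ and $\|\psi\|=\sigma_f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
All the estimates below are uniform over the stated range of $h$ and $t$. Let $b=b_n$ be the function $\psi\,\mathbb I_{\{|\psi|\le n^{1/4}\}}$ minus its mean under $f$. Then $\|b-\psi\|\to0$ and $\sup_x|hb(x)|\to0$. Define an exponential family by
\[
q_h^2:=e^{hb-\kappa(h)},\qquad\kappa(h):=\ln E\big[e^{hb(v)}\big].
\]
Since $hb$ is centered and uniformly small, the expansion of the exponential function at $0$ gives
\begin{align}\label{eq:tilt}
\kappa(h)=\tfrac12h^2\big(\sigma_f^2+o(1)\big),\qquad\sup_x|q_h(x)-1|\to0,
\end{align}
and $q_h-1=\frac12(hb-\kappa(h))(1+o(1))$ uniformly in $x$. Hence $\|q_h-1-h\psi/2\|=o(|h|)$, and Lemma \ref{lem:tangent} gives $\|r_h-q_h\|\le\epsilon_n|h|$ with $\epsilon_n\to0$. Next, $2\dot q_h=(b-\kappa'(h))q_h$, and $\kappa'(h)$ is the mean of $b$ under $q_h^2f$. So $2\|\dot q_h\|\le\|bq_h\|=\sigma_f+o(1)$. For large $n$ we may thus apply Lemma \ref{lem:compare} with $C=\sigma_f$, $N=Kn$, and $\delta=K/\sqrt n$. As $N\delta^2=K^3$, it yields
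\begin{align}\label{eq:close}
\sqrt{\Lambda(r_h,t)}-\sqrt{\Lambda(q_h,t)}=o_P(1).
\end{align}

For $p=q_h$, the last factor in Eq.~\eqref{eq:Lambda} is an average of values of $q_h^2$, so it is $1+o(1)$ by Eq.~\eqref{eq:tilt}. Consequently,
\begin{align*}
\ln\Lambda(q_h,t)&=h\sum_{i\le R(t)}b(u_i)-\kappa(h)R(t)+o(1)\\
&=hZ_{R(t)}-\tfrac12h^2\sigma_f^2R(t)+o_P(1),
\end{align*}
where the second equality uses Eq.~\eqref{eq:tilt} and Kolmogorov's inequality for $b-\psi$. By Kolmogorov's inequality for $\psi$, the supremum of $|\ln\Lambda(q_h,t)|$ is bounded in probability. We can therefore divide Eq.~\eqref{eq:close} by $\sqrt{\Lambda(q_h,t)}$ and obtain $\ln\Lambda(r_h,t)=\ln\Lambda(q_h,t)+o_P(1)$. This proves Eq.~\eqref{eq:expansion}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By dominated convergence, it is enough to prove both limits conditionally on $\theta=m$, for each $m\in S$.

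\subsubsection{\textbf{Proof of Eq.~\eqref{eq:mainphi}}}
Fix $T>0$ and put
\[
c_n:=\mu^n_mt^n_v,\qquad h_l:=\ln(\mu^n_l/\mu^n_m).
\]
The sequence $c_n$ is bounded. Since $S$ is bounded, Assumption \ref{asu:rates} gives
\begin{align}\label{eq:h}
\sqrt n\,h_l\to(l-m)/\alpha\qquad\text{uniformly in }l\in S.
\end{align}
By Assumption \ref{asu:system}, we may realize the $n$-th system, given $\theta=m$, as
\[
L^n(s)=R(c_n+\mu^n_ms)\qquad\text{under }\PP^n:=\PP(\,\cdot\mid u_1>c_n).
\]
Its law given $\theta=l$ is obtained from the same formula by giving the $u_i$ the density $r_{h_l}^2f$ before conditioning. The likelihood ratio of $l$ against $m$ at time $nt$ is therefore
\begin{align}\label{eq:ratio}
\Lambda(r_{h_l},c_n+\mu^n_mnt)\big/\Lambda(r_{h_l},c_n),
\end{align}
where the denominator is the ratio of the two probabilities of $\{u_1>c_n\}$. Dividing \eqref{eq:ratio} by its value at $l=0$ gives $\vphin(l,t)$.

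Since $\inf_n\PP(u_1>c_n)>0$, every term that is $o_P(1)$ under $\PP$ is also $o_P(1)$ under $\PP^n$. The law of large numbers gives $R(s)/s\to1$ $\PP$-a.s., and so
\begin{align}\label{eq:lln}
L^n(nt)/n=\alpha t+o_P(1)\qquad\text{uniformly on }[0,T].
\end{align}
Choose an integer $K>\max\{\alpha T,\,{\rm diam}(S)/\alpha\}$. By Eqs.~\eqref{eq:h} and \eqref{eq:lln}, with probability tending to $1$, all the arguments in \eqref{eq:ratio} lie in the range of Proposition \ref{prop:expansion}. As $R(c_n)=0$ under $\PP^n$, we get, uniformly on $S\times[0,T]$,
\begin{align}\label{eq:logphi}
\ln\vphin(l,t)=(h_l-h_0)Z_{L^n(nt)}-\tfrac12(h_l^2-h_0^2)\sigma_f^2L^n(nt)+o_P(1).
\end{align}

Let $W^n$ be the polygonal path whose value at time $k/(\alpha n)$ is $(Z_{k+1}-Z_1)/(\sigma_f\sqrt{\alpha n})$, for $k\ge0$. It does not involve $u_1$, so under $\PP^n$ it converges in distribution to $W$ by Donsker's theorem. The omitted term $Z_1/\sqrt n$ is $o_P(1)$. Thus Eq.~\eqref{eq:lln} and the tightness of $\{W^n\}$ in $\mathcal C[0,\infty)$ give
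\[
\frac{Z_{L^n(nt)}}{\sigma_f\sqrt{\alpha n}}=W^n\Big(\frac{(L^n(nt)-1)^+}{\alpha n}\Big)+o_P(1)=W^n(t)+o_P(1)
\]
uniformly on $[0,T]$. Substitute this and Eqs.~\eqref{eq:h} and \eqref{eq:lln} into Eq.~\eqref{eq:logphi}. With $\sigma=\sqrt\alpha/\sigma_f$, the result is
\[
\ln\vphin(l,t)=\frac l\sigma W^n(t)+\frac{lm-l^2/2}{\sigma^2}\,t+o_P(1)\qquad\text{uniformly on }S\times[0,T].
\]
Since $S$ is bounded and $T$ is arbitrary, comparison with Eq.~\eqref{eq:phisigma} shows that
\begin{align}\label{eq:loglimit}
\limn\ln\vphin\eqd\ln\vphis.
\end{align}
The paths of $\ln\vphis$ are bounded on every $S\times[0,T]$, and the map $\nu\mapsto e^\nu$ is $e_\infty$-continuous at such paths. This proves Eq.~\eqref{eq:mainphi}.

\subsubsection{\textbf{Proof of Eq.~\eqref{eq:mainpi}}}
By Eqs.~\eqref{eq:pisigma} and \eqref{eq:pin}, each posterior is obtained from its log-likelihood ratio $\nu$ as
\[
\pi_le^{\nu(l,t)}\Big/\sum_{k\in S}\pi_ke^{\nu(k,t)}.
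\]
This expression lies in $[0,1]$. If $\nu$ changes by at most $\epsilon$ on $S\times[0,T]$, then the expression is multiplied there by a factor between $e^{-2\epsilon}$ and $e^{2\epsilon}$. It is therefore $e_\infty$-continuous in $\nu$, and Eq.~\eqref{eq:mainpi} follows from Eq.~\eqref{eq:loglimit}. \qed

\end{document}
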